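\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{hypotheses}[theorem]{Hypotheses}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\X}{\mathbb X}
\newcommand{\I}{\mathscr I}
\newcommand{\CC}{\mathscr C}
\newcommand{\Y}{\mathscr Y_{\alpha,\eta}(0,T)}

\title[A short proof of space regularity]{A Short Proof of Space Regularity for Evolution Equations Driven by Rough Paths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In this paper, we give a short proof of a theorem of Addona, Lorenzi and Tessitore on the equation $dy(t)=Ay(t)dt+Gy(t)dx(t)$. Here, $A$ generates a smoothing semigroup on a Banach space, $G$ is a bounded operator and $x$ is an $\eta$-H\"older rough path with $\eta\in(1/3,1/2]$. The theorem states that the Cauchy problem has a unique mild solution, whose space regularity at positive times exceeds that of $D(A)$. We derive it from one three-point identity for the residual of an explicit scheme, without the sewing lemma, a fixed point in a space of controlled paths or a bootstrap. An example shows that the upper bound on the order of regularity cannot be raised.
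\end{abstract}

\maketitle

\section{Introduction}

The pathwise theory of mild solutions to parabolic equations with an irregular signal goes back to \cite{GLT,GT}, where Young integration and the rough paths of Lyons \cite{Lyons} were combined with the variation-of-constants formula. Well-posedness is now known in great generality (see, e.g., \cite{GHN,HN}). It is a more delicate question whether a mild solution enters the domain of the generator, as it does for classical parabolic equations. Addona, Lorenzi and Tessitore answered it in \cite{ALT1,ALT2} for Young equations and in \cite{ALT} for linear rough equations.

We are concerned with the problem studied in \cite{ALT}, namely
\begin{equation}\label{cauchy}
\left\{
\begin{array}{ll}
dy(t)=Ay(t)dt+Gy(t)dx(t), & t\in(0,T],\\[1mm]
y(0)=\psi.
\end{array}
\right.
\end{equation}
The operator $A$ generates a semigroup $(S(t))_{t\ge0}$, which regularizes along a scale of Banach spaces $E_\lambda$ with $E_0=E$ and $E_1=D(A)$. The path $x$ is $\eta$-H\"older continuous, with $1/3<\eta\le1/2$, and comes with a second-order increment $\X$. The operator $G$ is bounded on $E$, $E_\alpha$ and $E_{\eta+\alpha}$ for some $\alpha\in(1-2\eta,\eta)$, and it need not preserve $D(A)$.

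The main result of that paper, \cite[Theorem 3.8]{ALT}, is Theorem \ref{thm-main} below. It states that, for $\psi\in E_{\eta+\alpha}$, problem \eqref{cauchy} has a unique mild solution, and that $|y(t)|_{E_{1+\mu}}=O(t^{\eta+\alpha-1-\mu})$ for every $\mu\in[0,2\eta+\alpha-1)$. The proof in \cite{ALT}, the only one we know of, builds the convolution integral from the sewing lemma of \cite{ALT2} and solves the equation by a contraction argument in a space of controlled paths. That sewing lemma gains less than one unit in the scale, so a bootstrap with singular estimates is then needed to reach $E_1$.

Our aim is to prove the same theorem, with the same hypotheses and notion of solution, without these tools. We estimate only one quantity, the residual
\[
\rho_y(s,t)=y(t)-S(t-s)\big[I+(x(t)-x(s))G+\X(s,t)G^2\big]y(s).
\]
The idea is to cut $[s,t]$ at, or next to, its midpoint. The residual of the left half is carried to time $t$ by the semigroup, which acts for a time at least $(t-s)/2$, so only its norm in $E$ matters. The right half alone has to be measured in a stronger norm. Halving repeatedly towards $t$, we obtain the whole regularity statement from a geometric series. The same cut, on a finite set of times, shows that an explicit scheme is stable, and this gives existence and uniqueness.

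The method owes much to earlier work. Defining solutions by a local expansion, estimating a scheme by a cut near the midpoint and comparing a partition with its refinements are ideas of Davie \cite[Lemma 2.4 and Remark 2]{Davie}, who dealt with finite-dimensional equations. The closest work to ours is \cite{Deya}, where Deya adapts Davie's approach to nonlinear parabolic equations in $L^p$ and, as we do, measures the residual in two norms. There, the midpoint argument is replaced by a more elaborate algorithm, to cope with the interplay of space and time regularity, and the solutions are constructed in fractional domains of order less than one. Limits of products of almost multiplicative operators are also the subject of the multiplicative sewing lemmas of \cite{FPM,GHN}. What we add is that the midpoint argument suffices for \eqref{cauchy}, once the two halves are treated differently, and that it reaches beyond $D(A)$. No result of these papers is used in the proof.

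The paper is organized as follows. Section \ref{sect-2} contains the assumptions, the definition of mild solution and the three-point identity. In Section \ref{sect-3}, we prove the theorem. Section \ref{sect-4} gives an example on the range of $\mu$.

\medskip

\paragraph{\bf Notation} We write $|\cdot|_\lambda$ for the norm of $E_\lambda$, $\|\cdot\|_{\zeta,\lambda}$ for that of $\mathscr L(E_\zeta,E_\lambda)$ and $[L_1,L_2]$ for $L_1L_2-L_2L_1$. For a Banach space $F$ and $\nu>0$, $B([0,T];F)$ is the space of bounded functions, and $\CC^\nu(F)$ is the space of functions $R$ such that $|R(s,t)|_F\le c(t-s)^\nu$ for some $c$ and all $0\le s\le t\le T$. We set
\[
x_{s,t}=x(t)-x(s),\qquad (\hat\delta f)(s,t)=f(t)-S(t-s)f(s).
\]
The mesh of a partition $\pi$ is denoted by $|\pi|$. The letter $C$ stands for positive constants which depend only on $T$, the exponents involved, the H\"older constants of $x$ and $\X$, the norms of $G$ and the constants in Hypotheses \ref{hyp}(ii)--(iii).

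\section{Preliminary results and the definition of mild solution}
\label{sect-2}

We fix $T>0$ and work throughout under the assumptions of \cite[Hypotheses 2.1 and 3.1]{ALT}.

\begin{hypotheses}\label{hyp}
\begin{enumerate}[\rm (i)]
\item The closed operator $A$ generates a semigroup $(S(t))_{t\ge0}$ of bounded injective operators on the Banach space $E$.
\item $E_\lambda$, $\lambda\in[0,3)$, are Banach spaces, with $E_0=E$, $E_1=D(A)$ and $E_\lambda\hookrightarrow E_\zeta$ for $\zeta<\lambda$.
\item For $t\in(0,T]$,
\begin{align}
\|S(t)\|_{\zeta,\lambda}&\le Ct^{\zeta-\lambda}, && 0\le\zeta\le\lambda<3,\label{Sa}\\
\|S(t)-I\|_{\lambda,\zeta}&\le Ct^{\lambda-\zeta}, && 0\le\zeta<\lambda\le1.\label{Sb}
\end{align}
\item $\eta\in(\frac13,\frac12]$, $\alpha\in(1-2\eta,\eta)$, $x\in C^\eta([0,T])$ and
\begin{equation}\label{rough}
\limsup_{t\to s^+}\frac{|x_{s,t}|}{(t-s)^{\eta+\alpha}}=\infty,\qquad s\in[0,T).
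\end{equation}
\item $\X\in\CC^{2\eta}(\mathbb R)$ and
\begin{equation}\label{chen}
\X(s,t)-\X(s,u)-\X(u,t)=x_{s,u}x_{u,t},\qquad s\le u\le t.
\end{equation}
\item $G\in\mathscr L(E)\cap\mathscr L(E_\alpha)\cap\mathscr L(E_{\eta+\alpha})$.
\end{enumerate}
\end{hypotheses}

To shorten the formulas, we put
\[
\beta=\eta+\alpha,\qquad\gamma=2\eta+\alpha,\qquad\text{so that}\quad \beta<2\eta\le1<\gamma<3\eta.
\]
By \eqref{Sa} and the semigroup law, $\|S(t)\|_{0,0}\le Ce^{\omega t}$ for some $\omega\ge0$ and all $t\ge0$. Nothing that we assume or prove is affected if the norm of $E$ is replaced by the equivalent norm $\sup_{t\ge0}e^{-\omega t}|S(t)\,\cdot\,|_0$. After this standard change, we have
\begin{equation}\label{quasi}
\|S(t)\|_{0,0}\le e^{\omega t},\qquad t\ge0.
\end{equation}

\subsection{The rough convolution integral}
We recall the definitions of \cite{ALT}, in the case which occurs in the theorem. A function $f\in C([0,T];E)$ has \emph{SG-derivative} $\check f\in C([0,T];E)$ if the remainder
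\[
R^f(s,t)=(\hat\delta f)(s,t)-x_{s,t}S(t-s)\check f(s)
\]
belongs to $\CC^\beta(E)$. The SG-derivative is unique. Indeed, let $v$ be the difference of two of them at a time $s<T$. By \eqref{rough}, $S(r_n)v\to0$ along some sequence $r_n\to0^+$. Then $S(T)v=S(T-r_n)S(r_n)v\to0$, so $v=0$ by injectivity. The case $s=T$ follows by continuity.

The space $\Y$ consists of the functions $y$ which have an SG-derivative and satisfy
\begin{align*}
&y\in C((0,T];E_\beta)\cap B([0,T];E_\beta), && R^y\in\CC^\beta(E_\alpha),\\
&\check y\in C((0,T];E_\alpha)\cap B([0,T];E_\alpha), && \hat\delta\check y\in\CC^\alpha(E_\alpha).
\end{align*}
For such a $y$, the function $Gy$ has SG-derivative $G\check y$, and $\hat\delta G\check y\in\CC^\alpha(E)$. This follows from the formulas
\begin{align*}
R^{Gy}(s,t)&=GR^y(s,t)+[G,S(t-s)]\big(y(s)+x_{s,t}\check y(s)\big),\\
(\hat\delta G\check y)(s,t)&=G(\hat\delta\check y)(s,t)+[G,S(t-s)]\check y(s),
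\end{align*}
since \eqref{Sb} gives $\|[G,S(r)]\|_{\lambda,0}\le Cr^\lambda$ for $\lambda\in\{\alpha,\beta\}$.

\begin{definition}\label{def-mild}
For $y\in\Y$, the convolution integral $\I_{SGy}$ is the $E$-valued function $\I$ such that
\begin{equation}\label{I1}
\I(s,t)=\I(u,t)+S(t-u)\I(s,u),\qquad 0\le s\le u\le t\le T,
\end{equation}
and such that the function
\begin{equation}\label{I2}
M(s,t)=S(t-s)\big(x_{s,t}Gy(s)+\X(s,t)G\check y(s)\big)-\I(s,t)
\end{equation}
belongs to $\CC^{\gamma-\lambda}(E_\lambda)$ for every $\lambda\in[0,1)$. A mild solution to \eqref{cauchy} is a function $y\in\Y$ such that $y(t)=S(t)\psi+\I_{SGy}(0,t)$ for $t\in[0,T]$.
\end{definition}

These are Definitions 2.12 and 3.4 of \cite{ALT}, with the equation imposed there on $M$ rewritten as \eqref{I1}. There is at most one such $\I$. Indeed, the difference of two belongs to $\CC^\gamma(E)$ and satisfies \eqref{I1}, so cutting $[s,t]$ into $n$ equal parts shows that it is $O(n^{1-\gamma})$ for every $n$. We do not need the existence of $\I$ for an arbitrary $y\in\Y$, which is where the sewing lemma enters: for the solution, we exhibit $\I$ directly.

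\subsection{The one-step operators}
For $0\le s\le t\le T$, we set
\[
U(s,t)=I+x_{s,t}G+\X(s,t)G^2,\qquad P(s,t)=S(t-s)U(s,t).
\]
Clearly, $\|U(s,t)-I\|_{\zeta,\zeta}\le C(t-s)^\eta$ for $\zeta\in\{0,\beta\}$. Hence, by \eqref{quasi} and \eqref{Sa},
\begin{equation}\label{P}
\|P(s,t)\|_{0,0}\le1+C(t-s)^\eta,\qquad\|P(s,t)\|_{\zeta,\lambda}\le C(t-s)^{\zeta-\lambda}
\end{equation}
for $s<t$, $\zeta\in\{0,\beta\}$ and $\lambda\in[\zeta,3)$, while $P(t,t)=I$. The \emph{residual} of an $E_\beta$-valued function $z$, defined on any subset of $[0,T]$, is
\[
\rho_z(s,t)=z(t)-P(s,t)z(s).
\]

\begin{lemma}\label{lem-three}
For $s\le u\le t$, there is an operator $Q(s,u,t)$, independent of $z$, such that
\begin{equation}\label{three}
\rho_z(s,t)=\rho_z(u,t)+P(u,t)\rho_z(s,u)+S(t-u)Q(s,u,t)z(s)
\end{equation}
and
\begin{equation}\label{Q}
\|Q(s,u,t)\|_{\beta,\lambda}\le C(t-s)^{\gamma-\lambda},\qquad\lambda\in\{0,\beta\}.
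\end{equation}
\end{lemma}

\begin{proof}
Formula \eqref{three} holds as soon as $P(u,t)P(s,u)-P(s,t)=S(t-u)Q(s,u,t)$. This is the case for
\[
Q(s,u,t)=[U(u,t)-I,S(u-s)-I]\,U(s,u)+S(u-s)\big(U(u,t)U(s,u)-U(s,t)\big).
\]
The first term satisfies \eqref{Q}, because $\|S(u-s)-I\|_{\beta,\lambda}\le C(t-s)^{\beta-\lambda}$ and $U(u,t)-I$ has norm at most $C(t-s)^\eta$ both on $E$ and on $E_\beta$. By \eqref{chen},
\[
U(u,t)U(s,u)-U(s,t)=\big(x_{u,t}\X(s,u)+\X(u,t)x_{s,u}\big)G^3+\X(u,t)\X(s,u)G^4.
\]
Thus, the second term has norm at most $C(t-s)^{3\eta}$ on $E_\beta$, and $3\eta>\gamma$.
\end{proof}

\section{Existence, uniqueness and smoothing}
\label{sect-3}

We first solve \eqref{cauchy} in a sense modelled on \cite{Davie}. At the end, we check that the solution is the mild one.

\begin{definition}
A function $y:[a,b]\to E_\beta$, where $[a,b]\subset[0,T]$, is a D-solution on $[a,b]$ if
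\[
\|y\|_{[a,b]}:=\sup_{a\le t\le b}|y(t)|_\beta+\sup_{a\le s<t\le b}\frac{|\rho_y(s,t)|_0}{(t-s)^\gamma}<\infty.
\]
\end{definition}

The next proposition contains the whole smoothing effect. Note that $\lambda$ is allowed to exceed one.

\begin{proposition}\label{prop-smooth}
Let $y$ be a D-solution on $[a,b]$ and let $\lambda\in[0,\gamma)$. Then, for $a\le s<t\le b$, $\rho_y(s,t)$ belongs to $E_\lambda$ and
\[
|\rho_y(s,t)|_\lambda\le C\|y\|_{[a,b]}(t-s)^{\gamma-\lambda}.
\]
\end{proposition}

\begin{proof}
Set $h_k=2^{-k}(t-s)$ and $t_k=t-h_k$ for $k\ge0$. By \eqref{three},
\[
\rho_y(t_k,t)-\rho_y(t_{k+1},t)=S(h_{k+1})\big\{U(t_{k+1},t)\rho_y(t_k,t_{k+1})+Q(t_k,t_{k+1},t)y(t_k)\big\}.
\]
By \eqref{Q}, the term in braces has norm at most $C\|y\|_{[a,b]}h_k^\gamma$ in $E$. By \eqref{Sa}, the right-hand side then has norm at most $C\|y\|_{[a,b]}h_k^{\gamma-\lambda}$ in $E_\lambda$. Hence, the sum over $k\ge0$ converges in $E_\lambda$ and obeys the asserted bound. This sum is $\rho_y(s,t)$, since $t_0=s$ and $\rho_y(t_k,t)\to0$ in $E$.
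\end{proof}

Existence and uniqueness both follow from a stability estimate on finite sets of times.

\begin{lemma}\label{lem-stab}
For every $\theta\in(1,\gamma]$, there exist $\tau>0$ and $C$ with the following property. Let $\pi$ be a partition of $[a,b]\subset[0,T]$, with $b-a\le\tau$, and let $z:\pi\to E_\beta$ and $\varepsilon\ge0$ be such that
\begin{equation}\label{onestep}
|\rho_z(s,t)|_\lambda\le\varepsilon(t-s)^{\theta-\lambda},\qquad\lambda\in\{0,\beta\},
\end{equation}
whenever $s<t$ are consecutive points of $\pi$. Then, for all $s\le t$ in $\pi$ and $\lambda\in\{0,\beta\}$,
\[
|z(t)|_\beta\le C(|z(a)|_\beta+\varepsilon),\qquad|\rho_z(s,t)|_\lambda\le C(|z(a)|_\beta+\varepsilon)(t-s)^{\theta-\lambda}.
\]
\end{lemma}

\begin{proof}
Since $\pi$ is finite, so are the quantities
\[
K=\max_{t\in\pi}|z(t)|_\beta,\qquad N_\lambda=\max_{s,t\in\pi,\ s<t}\frac{|\rho_z(s,t)|_\lambda}{(t-s)^{\theta-\lambda}},\qquad\lambda\in\{0,\beta\}.
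\]
Fix $s<t$ in $\pi$, put $\ell=t-s$ and let $u<v$ be the consecutive points of $\pi$ such that $u\le(s+t)/2<v$. Then $s\le u<v\le t$ and
\[
u-s\le\ell/2,\qquad t-v\le\ell/2,\qquad t-u\ge\ell/2.
\]
Applying \eqref{three} to $(s,u,t)$ and then to $(u,v,t)$, we get
\begin{equation}\label{cut}
\rho_z(s,t)=\rho_z(v,t)+P(u,t)\rho_z(s,u)+w,
\end{equation}
where
\[
w=P(v,t)\rho_z(u,v)+S(t-v)Q(u,v,t)z(u)+S(t-u)Q(s,u,t)z(s).
\]
By \eqref{onestep}, \eqref{P} and \eqref{Q}, $|w|_\lambda\le C(K+\varepsilon)\ell^{\theta-\lambda}$ for $\lambda\in\{0,\beta\}$.

We estimate \eqref{cut} first in $E$, using $\|P(u,t)\|_{0,0}\le1+C\tau^\eta$, and then in $E_\beta$, using $\|P(u,t)\|_{0,\beta}\le C(\ell/2)^{-\beta}$. Dividing by $\ell^\theta$ and $\ell^{\theta-\beta}$, respectively, and maximizing over $s$ and $t$, we find
\begin{align*}
N_0&\le2^{-\theta}(2+C\tau^\eta)N_0+C(K+\varepsilon),\\
N_\beta&\le2^{\beta-\theta}N_\beta+CN_0+C(K+\varepsilon),
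\end{align*}
with constants independent of $\tau$. Since $\beta<1<\theta$, for small $\tau$ these inequalities give $N_0+N_\beta\le C(K+\varepsilon)$. Finally, $z(t)=P(a,t)z(a)+\rho_z(a,t)$, so that
\[
K\le C|z(a)|_\beta+\tau^{\theta-\beta}N_\beta\le C|z(a)|_\beta+C\tau^{\theta-\beta}(K+\varepsilon).
\]
Decreasing $\tau$ until $C\tau^{\theta-\beta}\le\frac12$, we obtain $K\le C(|z(a)|_\beta+\varepsilon)$, and the assertion follows.
\end{proof}

\begin{proposition}\label{prop-ex}
For every $\psi\in E_\beta$, there is exactly one D-solution $y$ on $[0,T]$ with $y(0)=\psi$. Moreover, $\|y\|_{[0,T]}\le C|\psi|_\beta$.
\end{proposition}

\begin{proof}
Fix $\theta=(1+\gamma)/2$ and take $\tau$ such that Lemma \ref{lem-stab} holds both with the exponent $\gamma$ and with the exponent $\theta$. In the first two steps, we work on an interval $[a,b]$ of length at most $\tau$, with a datum $\varphi\in E_\beta$ at time $a$.

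{\em Step 1}. Here, we define the scheme and estimate its error. For a partition $\pi=\{a=t_0<\dots<t_n=b\}$, we set
\[
y_\pi(a)=\varphi,\qquad y_\pi(t_{i+1})=P(t_i,t_{i+1})y_\pi(t_i).
\]
The residual of $y_\pi$ vanishes at consecutive points. Thus, Lemma \ref{lem-stab}, with exponent $\gamma$ and $\varepsilon=0$, gives
\begin{equation}\label{scheme}
|y_\pi(t)|_\beta\le C|\varphi|_\beta,\qquad|\rho_{y_\pi}(s,t)|_\lambda\le C|\varphi|_\beta(t-s)^{\gamma-\lambda}
\end{equation}
for $s\le t$ in $\pi$ and $\lambda\in\{0,\beta\}$.

Now let $z:\pi\to E_\beta$ satisfy $z(a)=\varphi$ and $|\rho_z(s,t)|_\lambda\le c(t-s)^{\gamma-\lambda}$ for some $c$ and the same $s,t,\lambda$. The function $z-y_\pi$ vanishes at $a$ and has the same residual as $z$ at consecutive points. Hence, it satisfies \eqref{onestep} with $\varepsilon=c|\pi|^{\gamma-\theta}$, and Lemma \ref{lem-stab} yields
\begin{equation}\label{error}
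\max_{t\in\pi}|z(t)-y_\pi(t)|_\beta\le Cc|\pi|^{\gamma-\theta}.
\end{equation}

{\em Step 2}. Here, we prove existence and uniqueness on $[a,b]$. By \eqref{scheme}, estimate \eqref{error} applies to $z=y_{\pi'}$, with $c=C|\varphi|_\beta$, whenever $\pi'\supset\pi$. Any two partitions have a common refinement. Therefore, for each $t\in[a,b]$, the vectors $y_\pi(t)$ converge in $E_\beta$ to a limit $y(t)$, as $|\pi|\to0$ with $t\in\pi$. Passing to the limit in \eqref{scheme} along partitions which contain both $s$ and $t$, we see that $y$ is a D-solution, with $y(a)=\varphi$ and $\|y\|_{[a,b]}\le C|\varphi|_\beta$.

If $z$ is any D-solution on $[a,b]$ with $z(a)=\varphi$, then \eqref{error} applies to it, by Proposition \ref{prop-smooth}. Hence, $z(t)=\lim y_\pi(t)=y(t)$ for every $t$.

{\em Step 3}. If $y$ is a D-solution on $[0,a]$ and on $[a,b]$, then \eqref{three}, with $u=a$, shows that $\|y\|_{[0,b]}\le C(\|y\|_{[0,a]}+\|y\|_{[a,b]})$. Conversely, restrictions of D-solutions are D-solutions. To conclude, we apply Step 2 successively on $\lceil T/\tau\rceil$ intervals which cover $[0,T]$.
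\end{proof}

We can now prove the theorem.

\begin{theorem}\label{thm-main}
Let Hypotheses \ref{hyp} hold and let $\psi\in E_{\eta+\alpha}$. Then, problem \eqref{cauchy} has exactly one mild solution $y\in\Y$. Moreover, for every $\mu\in[0,2\eta+\alpha-1)$ and $t\in(0,T]$, we have $y(t)\in E_{1+\mu}$ and
\begin{equation}\label{main}
|y(t)|_{1+\mu}\le Ct^{\eta+\alpha-1-\mu}|\psi|_{\eta+\alpha}.
\end{equation}
\end{theorem}

\begin{proof}
Let $y$ be the D-solution given by Proposition \ref{prop-ex}. We prove that it satisfies \eqref{main}, that it is a mild solution and that there is no other.

{\em Step 1}. We have $y(t)=P(0,t)\psi+\rho_y(0,t)$ and $\beta<1+\mu<\gamma$. By \eqref{P} and Proposition \ref{prop-smooth}, $y(t)\in E_{1+\mu}$ and
\[
|y(t)|_{1+\mu}\le C\big(t^{\beta-1-\mu}+t^{\gamma-1-\mu}\big)|\psi|_\beta.
\]
This gives \eqref{main}.

{\em Step 2}. By the definition of the residual,
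\begin{equation}\label{expansion}
(\hat\delta y)(s,t)=x_{s,t}S(t-s)Gy(s)+\big\{\X(s,t)S(t-s)G^2y(s)+\rho_y(s,t)\big\}.
\end{equation}
Proposition \ref{prop-smooth}, with $\lambda=\beta$ and $\lambda=\alpha$, shows that $\hat\delta y\in\CC^\eta(E_\beta)$ and that the term in braces belongs to $\CC^{2\eta}(E_\alpha)\subset\CC^\beta(E_\alpha)$. Next, we write
\[
y(t)-y(s)=(\hat\delta y)(s,t)+(S(t-s)-I)y(s).
\]
By \eqref{Sb}, the last term is bounded by $C(t-s)^\eta|y(s)|_\beta$ in $E_\alpha$ and, for $s>0$, by $C(t-s)^{1-\beta}|y(s)|_1$ in $E_\beta$. Therefore, $y$ and $Gy$ belong to $C^\eta([0,T];E_\alpha)$ and, by Step 1, $y\in C((0,T];E_\beta)$. Using \eqref{Sb} once more, we see that
\[
(\hat\delta Gy)(s,t)=G(y(t)-y(s))-(S(t-s)-I)Gy(s)
\]
belongs to $\CC^\eta(E_\alpha)\subset\CC^\alpha(E_\alpha)$. Thus, $y\in\Y$ and $\check y=Gy$.

The function $\I=\hat\delta y$ satisfies \eqref{I1} by the semigroup law. By \eqref{expansion}, the corresponding function $M$ in \eqref{I2} is $-\rho_y$, which has the required regularity by Proposition \ref{prop-smooth}. Hence, $\I_{SGy}=\hat\delta y$ and, in particular, $y(t)=S(t)\psi+\I_{SGy}(0,t)$.

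{\em Step 3}. Let $z$ be a mild solution. By \eqref{I1}, $z(0)=\psi$ and $\hat\delta z=\I_{SGz}$, that is,
\[
(\hat\delta z)(s,t)=x_{s,t}S(t-s)Gz(s)+\X(s,t)S(t-s)G\check z(s)-M(s,t)
\]
with $M\in\CC^\gamma(E)$. The last two terms belong to $\CC^\beta(E)$, so $\check z=Gz$ by the uniqueness of the SG-derivative. The formula now reads $\rho_z=-M$. Hence, $z$ is a D-solution, and $z=y$ by Proposition \ref{prop-ex}.
\end{proof}

\begin{remark}
The journal version of \cite{ALT} allows for an $\mathbb R^d$-valued path and operators $G_1,\dots,G_d$. Our argument does not depend on the dimension. Suppose that each $G_i$ satisfies Hypothesis \ref{hyp}(vi) and that $\X^{ij}(s,t)-\X^{ij}(s,u)-\X^{ij}(u,t)=x^i_{s,u}x^j_{u,t}$, and set
\[
U(s,t)=I+\sum_ix^i_{s,t}G_i+\sum_{i,j}\X^{ij}(s,t)G_jG_i.
\]
The terms of degree at most two in the $G_i$ still cancel in $U(u,t)U(s,u)-U(s,t)$, so Lemma \ref{lem-three} holds. The proofs of Propositions \ref{prop-smooth} and \ref{prop-ex} and of \eqref{main} are then unchanged. Steps 2 and 3 above carry over, with $\check y=(G_1y,\dots,G_dy)$, under any assumption which makes the SG-derivative unique. That uniqueness is the only place where we used \eqref{rough} and the injectivity of $S(t)$.
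\end{remark}

\section{An example}
\label{sect-4}

The following example is not needed for the proof. It shows that Theorem \ref{thm-main} fails for every $\mu>2\eta+\alpha-1$.

Let $E_\lambda$ be the space of real sequences $v=(v_n)_{n\ge0}$ such that $|v|_\lambda=\sup_n(1+n)^\lambda|v_n|$ is finite. Set $(Av)_n=-nv_n$, so that $(S(t)v)_n=e^{-nt}v_n$. Define $G$ by $(Gv)_0=0$ and $(Gv)_n=n^{-\beta}v_0$ for $n\ge1$. Then $G\in\mathscr L(E,E_\beta)$ and $G^2=0$.

Fix $\sigma\in(\eta,\beta)$. For large $q$, the Weierstrass function $W(t)=\sum_{k\ge1}q^{-k\sigma}\sin(q^kt)$ is $\sigma$-H\"older continuous and satisfies $\limsup_{t\to s^+}|W(t)-W(s)|(t-s)^{-\sigma}>0$ at every $s$ (see \cite[Example 11.3]{Fal}). Hence, Hypotheses \ref{hyp} hold with
\[
x(t)=W(t)-(T-t)^\eta,\qquad\X(s,t)=\tfrac12x_{s,t}^2.
\]

Let $y$ be the solution with $\psi=(1,0,0,\dots)$. Since $\rho_y\in\CC^\gamma(E)$ and $\gamma>1$, the component $y_0$ is constant and, for $n\ge1$,
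\[
e^{nt}y_n(t)-e^{ns}y_n(s)=n^{-\beta}e^{ns}x_{s,t}+O((t-s)^\gamma).
\]
Summing over a partition, letting its mesh tend to zero and integrating by parts, we get
\[
n^\beta y_n(T)=\int_0^Te^{-n(T-r)}dx(r)=e^{-nT}x_{0,T}+n\int_0^Te^{-nr}x_{T-r,T}\,dr.
\]
As $x_{T-r,T}=r^\eta+O(r^\sigma)$, it follows that $n^\gamma y_n(T)\to\Gamma(1+\eta)$ as $n\to\infty$. Therefore, $y(T)\notin E_\lambda$ for any $\lambda>\gamma$.

\begin{thebibliography}{99}

\bibitem{ALT1}
D. Addona, L. Lorenzi, G. Tessitore, \emph{Regularity results for non-linear Young equations and applications}, J. Evol. Equ. \textbf{22} (2022); arXiv:2110.03248.

\bibitem{ALT2}
D. Addona, L. Lorenzi, G. Tessitore, \emph{Young equations with singularities}, Nonlinear Anal. \textbf{238} (2024); arXiv:2212.14346.

\bibitem{ALT}
D. Addona, L. Lorenzi, G. Tessitore, \emph{Space regularity of evolution equations driven by rough paths}, Potential Anal. \textbf{63} (2025), 1735--1779. Statements and numbering refer to the preprint arXiv:2404.10650 (April 2024).

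\bibitem{Davie}
A.M. Davie, \emph{Differential equations driven by rough paths: an approach via discrete approximation}, Appl. Math. Res. Express (2008), Art. ID abm009; arXiv:0710.0772.

\bibitem{Deya}
A. Deya, \emph{A discrete approach to rough parabolic equations}, Electron. J. Probab. \textbf{16} (2011), 1489--1518; arXiv:1011.0088.

\bibitem{Fal}
K. Falconer, \emph{Fractal Geometry: Mathematical Foundations and Applications}, 2nd ed., Wiley, 2003.

\bibitem{FPM}
D. Feyel, A. de La Pradelle, G. Mokobodzki, \emph{A non-commutative sewing lemma}, Electron. Commun. Probab. \textbf{13} (2008), 24--34.

\bibitem{GHN}
A. Gerasimovi\v{c}s, A. Hocquet, T. Nilssen, \emph{Non-autonomous rough semilinear PDEs and the multiplicative sewing lemma}, J. Funct. Anal. \textbf{281} (2021), 109200; arXiv:1907.13398.

\bibitem{GLT}
M. Gubinelli, A. Lejay, S. Tindel, \emph{Young integrals and SPDEs}, Potential Anal. \textbf{25} (2006), 307--326.

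\bibitem{GT}
M. Gubinelli, S. Tindel, \emph{Rough evolution equations}, Ann. Probab. \textbf{38} (2010), 1--75.

\bibitem{HN}
R. Hesse, A. Neam\c{t}u, \emph{Global solutions for semilinear rough partial differential equations}, Stoch. Dyn. \textbf{22} (2022), 2240011.

\bibitem{Lyons}
T. Lyons, \emph{Differential equations driven by rough signals}, Rev. Mat. Iberoamericana \textbf{14} (1998), 215--310.

\end{thebibliography}

\end{document}
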